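\documentclass[11pt,reqno,a4paper]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of the bifurcation criterion for\\
Gibbs-non-Gibbs dynamical transitions\\
with a Kac-type interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let Ising spins with a ferromagnetic Kac-type interaction evolve by independent spin flips.
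A theorem of Fern\'andez, den Hollander and Mart\'inez states that the specification kernel at
time $t$ is continuous at a profile precisely when a single optimal path leads to that profile.
We give a short and self-contained proof, which uses neither large deviations on path space nor
perturbation theory for minimizers. Its main point is that optimal paths cannot cross. Two optimal
paths with a common endpoint therefore separate the paths that end higher from those that end
lower, and the kernel has to jump.

The argument covers all parameters and all profiles, except that no jump is obtained at the two
constant profiles $+1$ and $-1$. An example shows that this exception is a necessary correction
to the original statement.
\end{abstract}

%%%%%%%%%%%%%%%%%% SECTION 1 %%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}
\label{S1}

\subsection{Background}
\label{S1.1}

A stochastic dynamics can destroy the Gibbs property in finite time. Van Enter, Fern\'andez,
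den Hollander and Redig found this for the lattice Ising model~\cite{EFHR02}, and later proposed
an explanation~\cite{EFHR10}: conditional probabilities should be discontinuous at those states
that have more than one most likely history. For the Curie-Weiss model this picture rests on the
work of K\"ulske and Le Ny~\cite{KL07}, Ermolaev and K\"ulske~\cite{EK10}, and Fern\'andez,
den Hollander and Mart\'inez~\cite{FHM13}. In \cite{FHM14} the last three authors passed to
Kac-type interactions, for which the macroscopic state is a function on the torus. Their main
result, the \emph{equivalence of non-Gibbsianness and bifurcation} under infinite-temperature
dynamics \cite[Section 1.8]{FHM14}, is the subject of this paper.

\subsection{Motivation and outline}
\label{S1.2}

The proof in \cite{FHM14}, which is the only one we know for this model, has three stages.
The kernel is identified through a conditional large deviation principle on path space, obtained
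by hydrodynamic methods. The optimal paths are imported from \cite{FHM13}. Finally, the implicit
function theorem is used to follow each minimizer as the endpoint moves, and a first-order
expansion decides which minimizer survives. The last stage is delicate, because minimizers may be
degenerate.

We replace the last stage by an order argument. Exchanging two paths for their pointwise minimum
and maximum does not increase their total cost, and so \emph{optimal paths cannot cross}
(Lemma~\ref{nocross}). This forces a jump of the kernel, however many minimizers there are and
however degenerate they may be. The first two stages are replaced by direct computations with one
explicit function, the logarithmic moment generating function of a single spin
(Lemmas~\ref{meanfield}--\ref{limitpoints}). No result of \cite{FHM13,FHM14} and no large
deviation theorem is used.

The tools have precedents. To view the initial spins, given the final ones, as a static system is
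the two-layer method of \cite{EFHR02,KL07}. K\"ulske and Opoku~\cite{KO08} used it to derive
limiting kernels from uniqueness of minimizers in mean-field models. Jahnel and
K\"ulske~\cite{JK17} and Henning, Kraaij and K\"ulske~\cite{HKK19} used it for the fuzzy
Kac-Potts model. Closest to our scheme is the work of den Hollander, Redig and
van Zuijlen~\cite{HRZ15} on mean-field Brownian motions, where the state is a real number. They
match static minimizers with optimal paths, and select the extreme minimizers by shifting the
endpoint up or down. Hamilton-Jacobi equations were applied to mean-field transitions by Kraaij,
Redig and van Zuijlen~\cite{KRZ21}, and time reversal of the action is familiar from macroscopic
fluctuation theory~\cite{BDGJL15}. Lemma~\ref{limitpoints} uses the customary tilting and covering
arguments of large deviation theory~\cite{DZ10}. The exchange of minimum and maximum is classical
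in lattice optimization (Topkis~\cite{To78}) and in Aubry-Mather theory (Aubry and
Le Daeron~\cite{AL83}); for the mean-field Ising functional see also
Koehler~\cite[Section 2.3]{Ko19}. Our contribution is its use in the present problem.

Sections~\ref{S1.3}--\ref{S1.5} describe the setting of \cite{FHM14}, and Section~\ref{S1.6}
states the results. Section~\ref{S2} contains the entire proof of the equivalence.
Section~\ref{S3} gives two examples showing that the statement is sharp.

\subsection{Hamiltonian and dynamics}
\label{S1.3}

Write $\T^d:=\R^d/\Z^d$, $\Delta_n:=\Z^d/n\Z^d$ and $N:=n^d$. Let $\cM$ be the space of signed
measures on $\T^d$ of total variation at most $1$. In the weak topology it is compact and
metrizable. A \emph{profile} is an element of the closed unit ball $B$ of $L^\infty(\T^d)$. We
regard $\alpha\in B$ as the measure $\alpha(u)\,du\in\cM$, and read relations between profiles
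almost everywhere.

Fix $\beta\geq0$ and $J,h\in C(\T^d)$, where $J$ is symmetric, $J\geq0$ and $J\not\equiv0$. With
$\la f,\nu\ra:=\int f\,d\nu$, put
\begin{equation}
\cE(\nu):=\beta\big\la\tfrac12J*\nu+h,\nu\big\ra,\qquad f_\nu:=\beta(J*\nu+h),\qquad\nu\in\cM.
\end{equation}
The \emph{field} $f_\nu$ is the derivative of $\cE$ at $\nu$. The fields are uniformly bounded and
equicontinuous, so $\nu\mapsto f_\nu\in C(\T^d)$ and $\nu\mapsto\cE(\nu)$ are continuous on $\cM$.

The initial configuration $\sigma_0\in\{-1,+1\}^{\Delta_n}$ is drawn from the Kac measure
\begin{equation}
\mu^n(\sigma)\propto\exp\Big[N\cE\Big(\frac1N\sum_{x\in\Delta_n}\sigma(x)\delta_{x/n}\Big)\Big].
\end{equation}
The spins then flip independently at rate $1$, with transition probabilities\footnote{This is the
case $\beta'=0$ of \cite{FHM14}. The Lagrangian and the optimal paths in that paper belong to flip
rate $1$, while its generator is written with rate $\frac12$. We use rate $1$ for both; this only
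fixes the unit of time.}
\begin{equation}
p_t(k,k')=\tfrac12\big(1+kk'e^{-2t}\big),\qquad k,k'\in\{-1,+1\}.
\end{equation}

\subsection{Gibbs versus non-Gibbs}
\label{S1.4}

Fix $t\geq0$. For $u\in\T^d$ put $x_n:=\lfloor nu\rfloor$, and for a spin configuration $\eta$ on
$\Delta_n\setminus\{x_n\}$ put
\begin{equation}
\gamma_t^{u,n}(\eta):=\mathbb P\big(\sigma_t(x_n)=+1\bigm|\sigma_t=\eta
\text{ on }\Delta_n\setminus\{x_n\}\big).
\end{equation}
Conditioning on $\eta$ is the same as conditioning on its empirical density
$N^{-1}\sum_{x\neq x_n}\eta(x)\delta_{x/n}$. We write $\eta_n\to\alpha'$ when these densities
converge weakly to $\alpha'$. Every $\alpha'\in B$ is such a limit, as one sees by sampling
independent spins whose means are the averages of $\alpha'$ over the lattice cells.

\begin{definition}
\label{kernel}
{\rm\bf [Specification kernel, good profiles, Gibbs]}\\
Let $K^u(\alpha')$ be the set of all limit points of $\gamma^{u,n}_t(\eta_n)$, over all sequences
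$\eta_n\to\alpha'$.\\
(a) The kernel $\gamma^u_t$ exists at $\alpha'$ if $K^u(\alpha')$ has a single element, which is
then denoted by $\gamma^u_t(\alpha')$.\\
(b) $\alpha'$ is good if it has an $L^\infty$-neighborhood in $B$ on which $\gamma^u_t$ exists for
all $u$, and bad otherwise.\\
(c) The system is Gibbs at time $t$ if all profiles are good.
\end{definition}

\noindent
In the notation of \cite{FHM14}, $\gamma^u_t(\alpha')=\gamma^u_t(+1\mid\alpha')
=1-\gamma^u_t(-1\mid\alpha')$.

\subsection{Optimal paths}
\label{S1.5}

A \emph{path} is a measurable function $\phi\colon[0,t]\times\T^d\to[-1,1]$ such that
$s\mapsto\phi_s(u)$ is absolutely continuous for a.e.\ $u$, with
$\dot\phi\in L^1([0,t]\times\T^d)$. Paths that agree for a.e.\ $u$ are identified. The \emph{cost}
of a path is
\begin{equation}
\label{cost}
I^t(\phi):=-\cE(\phi_0)+\int_{\T^d}\Big[\Phi(\phi_0(u))
+\int_0^tL\big(\phi_s(u),\dot\phi_s(u)\big)\,ds\Big]du,
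\end{equation}
where $\Phi(m):=\frac{1+m}2\log(1+m)+\frac{1-m}2\log(1-m)$ and
\begin{equation}
\label{Legendre}
L(m,q):=\sup_{z\in\R}\,[zq-\cH(m,z)],\qquad
\cH(m,z):=\tfrac{1-m}2\,e^{2z}+\tfrac{1+m}2\,e^{-2z}-1.
\end{equation}
For $|m|<1$ the supremum equals $\frac q2\log\frac{q+R}{2(1-m)}-\frac R2+1$ with
$R=\sqrt{q^2+4(1-m^2)}$, which is the formula in \cite{FHM14}. Up to a constant, $I^t$ is the
large deviation rate function for the trajectory of the empirical density (Comets~\cite{Co87},
\cite{FHM14}), but we will not need this.

A path is \emph{optimal for} $\alpha'\in B$ if it minimizes $I^t$ subject to $\phi_t=\alpha'$.
Optimal paths turn out to be Lipschitz in $s$ uniformly in $u$, so nothing changes if
$s\mapsto\phi_s\in B$ is required to be continuous, as it is in \cite{FHM14}.

\subsection{Non-Gibbsianness and bifurcation}
\label{S1.6}

Put $\Gamma_t(y):=\frac12(1+e^{-2t}\tanh y)$, a strictly increasing function of $y\in\R$.

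\begin{theorem}
\label{main}
{\rm\bf [Bifurcation criterion]}
Let $t\geq0$ and $\alpha'\in B$. Then $\alpha'$ has an optimal path.\\
(i) Suppose that it has only one, $\hat\phi$. Then, for every $u\in\T^d$, the kernel exists at
$\alpha'$ and
\begin{equation}
\label{formula}
\gamma^u_t(\alpha')=\Gamma_t\big(f_{\hat\phi_0}(u)\big).
\end{equation}
The kernel is continuous at $\alpha'$: if $\alpha'_j\to\alpha'$ in $L^\infty$, or only weakly, and
$\kappa_j\in K^u(\alpha'_j)$, then $\kappa_j\to\gamma^u_t(\alpha')$.\\
(ii) Suppose that it has more than one, and that $\alpha'$ is neither the constant $+1$ nor the
constant $-1$. Then, for every $u\in\T^d$, the kernel does not exist at $\alpha'$ and has no
continuous extension to $\alpha'$. In fact, there are profiles $\alpha'_{j,-}$ and
$\alpha'_{j,+}$, each with a unique optimal path, that tend to $\alpha'$ in $L^\infty$ as
$j\to\infty$ and satisfy
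\begin{equation}
\label{jump}
\sup_j\gamma^u_t(\alpha'_{j,-})<\inf_j\gamma^u_t(\alpha'_{j,+})\qquad\text{for all }u\in\T^d.
\end{equation}
\end{theorem}

\noindent
This is the equivalence of \cite{FHM14}, with continuity in the weak topology in (i) and a jump
at every $u$ in (ii). In \cite{FHM14} the constants $\pm1$ are not excluded. Part (i) of the next
theorem shows that they have to be.

\begin{theorem}
\label{sharp}
{\rm\bf [Sharpness]}
Let $J\equiv1$.\\
(i) There are $d,\beta,h,t$ such that the system is Gibbs at time $t$, with a kernel that is
continuous on all of $B$, although $\alpha'\equiv+1$ has more than one optimal path. Replacing $h$
by $-h$ gives the same for $\alpha'\equiv-1$.\\
(ii) There are $d,\beta,h,t$ such that $\alpha'\equiv0$ has a unique optimal path, but is an
$L^\infty$-limit of profiles with more than one.
\end{theorem}

\noindent
{\bf Remarks:}\\
(1) By Theorem~\ref{main}, the system is Gibbs if every profile has a unique optimal path, and is
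non-Gibbs if uniqueness fails at a profile other than the constants $\pm1$. A profile other than
these two is good if and only if uniqueness holds on a neighborhood of it. By
Theorem~\ref{sharp}(ii), uniqueness at the profile itself gives continuity but need not give
goodness. The same example shows that uniqueness on a punctured neighborhood, which is asserted in
the lemma of \cite[Section 2.3]{FHM14}, can fail.\\
(2) One may instead take \eqref{formula} as the definition of the kernel, after choosing an optimal
path for each profile. With this reading the equivalence has no exceptions: \emph{a profile
$\alpha'\in B$ has a unique optimal path if and only if, for every such choice and every $u$, the
kernel is $L^\infty$-continuous at $\alpha'$}. This is proved at the end of Section~\ref{S2.5}.

%%%%%%%%%%%%%%%%%% SECTION 2 %%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main}}
\label{S2}

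Section~\ref{S2.1} introduces a set $S(\alpha')$ of initial profiles.
Sections~\ref{S2.2}--\ref{S2.3} show that it labels the optimal paths and controls the conditional
probabilities. Section~\ref{S2.4} shows that it increases with $\alpha'$, and Section~\ref{S2.5}
concludes.

\subsection{Optimal initial profiles}
\label{S2.1}

For $s\geq0$, $y\in\R$, $k=\pm1$ and $m\in[-1,1]$, define
\begin{equation}
g_s(y,k):=\sum_{j=\pm1}p_s(k,j)e^{jy}=\cosh y+ke^{-2s}\sinh y,\qquad
W_s(y,m):=\sum_{k=\pm1}\tfrac{1+km}2\log g_s(y,k).
\end{equation}
The function $W_s$ is convex in $y$ and affine in $m$, and $W_0(y,m)=ym$. Put $M:=\partial_yW_t$,
so that $|M|\leq1$. For $t>0$, define $\theta>0$ by $\tanh\theta=e^{-2t}$. Then
$g_t(y,k)=\cosh(y+k\theta)/\cosh\theta$ and
\begin{equation}
\label{M}
M(y,m)=\tfrac{1+m}2\tanh(y+\theta)+\tfrac{1-m}2\tanh(y-\theta),
\end{equation}
which is strictly increasing in both variables.

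Given $\alpha'\in B$, put
\begin{equation}
\Lambda(f):=\int_{\T^d}W_t\big(f(u),\alpha'(u)\big)\,du,\qquad
\Lambda^*(\nu):=\sup_{f\in C(\T^d)}\big[\la f,\nu\ra-\Lambda(f)\big],\qquad F:=\Lambda^*-\cE.
\end{equation}
A differentiable concave function is maximal exactly where its derivative vanishes. Hence, for
$f\in C(\T^d)$ and $\nu\in\cM$,
\begin{equation}
\label{dual}
\Lambda^*(\nu)=\la f,\nu\ra-\Lambda(f)\quad\Longleftrightarrow\quad\nu=M(f,\alpha').
\end{equation}
In particular, $F\not\equiv\infty$. Since $F$ is lower semi-continuous on the compact space $\cM$,
its minimizers form a non-empty compact set $S(\alpha')$.

\begin{lemma}
\label{meanfield}
{\rm\bf [Mean-field equation]}
Every $\alpha\in S(\alpha')$ is a profile, and
\begin{equation}
\label{mfe}
\alpha=M(f_\alpha,\alpha'),\qquad\min F=\la f_\alpha,\alpha\ra-\Lambda(f_\alpha)-\cE(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
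Put $f:=f_\alpha$ and $\nu:=M(f,\alpha')$. Since $\Lambda^*$ is convex and $\cE$ is quadratic, we
have, as $\eps\downarrow0$,
\[
0\leq F\big(\alpha+\eps(\nu-\alpha)\big)-F(\alpha)
\leq\eps\big[\Lambda^*(\nu)-\Lambda^*(\alpha)-\la f,\nu-\alpha\ra\big]+O(\eps^2).
\]
By \eqref{dual}, the bracket equals $\la f,\alpha\ra-\Lambda(f)-\Lambda^*(\alpha)$. So $f$ attains
the supremum that defines $\Lambda^*(\alpha)$, and \eqref{dual} gives the claim.
\end{proof}

\subsection{Link to the optimal paths}
\label{S2.2}

\begin{lemma}
\label{paths}
{\rm\bf [Optimal paths]}
The map $\phi\mapsto\phi_0$ is a bijection from the set of optimal paths for $\alpha'$ onto
$S(\alpha')$.
\end{lemma}

\begin{proof}
Let $\rho\colon[0,t]\to[-1,1]$ be absolutely continuous. For $|m|<1$ we have
$\cH(m,\Phi'(m)-z)=\cH(m,z)$, and so $L(m,q)=\Phi'(m)q+L(m,-q)$. If $|\rho|<1$, then integration
gives
\begin{equation}
\label{reversal}
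\Phi(\rho_0)+\int_0^tL(\rho_s,\dot\rho_s)\,ds=\Phi(\rho_t)+\int_0^tL(\rho_s,-\dot\rho_s)\,ds.
\end{equation}
For general $\rho$, apply this to $c\rho$ and let $c\uparrow1$. Monotone convergence applies: $L$
is non-negative, jointly convex and lower semi-continuous with $L(0,0)=0$, so
$L(cm,cq)\uparrow L(m,q)$.

Fix $y\in\R$ and put $z_s:=\partial_mW_s(y,m)=\frac12\log[g_s(y,+1)/g_s(y,-1)]$. From
$\partial_sg_s(y,k)=g_s(y,-k)-g_s(y,k)$ we get $\partial_sW_s(y,m)=\cH(m,z_s)$. Differentiating
$s\mapsto W_s(y,\rho_s)$ and using \eqref{Legendre}, we find
\begin{equation}
\label{calibration}
y\rho_0-W_t(y,\rho_t)=\int_0^t\big[-z_s\dot\rho_s-\cH(\rho_s,z_s)\big]\,ds
\leq\int_0^tL(\rho_s,-\dot\rho_s)\,ds.
\end{equation}
Equality holds if and only if
$-\dot\rho_s=\partial_z\cH(\rho_s,z_s)=(1-\rho_s)e^{2z_s}-(1+\rho_s)e^{-2z_s}$ for a.e.\ $s$. Given
$\rho_t\in[-1,1]$, this linear equation has exactly one solution, which depends continuously on
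$(y,\rho_t)$. The solution stays in $[-1,1]$, because in reversed time the drift points inwards at
$\pm1$.

Now let $f\in C(\T^d)$ and let $\phi$ be a path ending at $\alpha'$. Take $\rho_s=\phi_s(u)$ and
$y=f(u)$ in (\ref{reversal}--\ref{calibration}), and integrate over $u$. With
$C:=\int\Phi(\alpha'(u))\,du$, this gives
\begin{equation}
\label{lower}
I^t(\phi)\geq C+\la f,\phi_0\ra-\Lambda(f)-\cE(\phi_0),
\end{equation}
with equality for exactly one path $\phi^f$, whose time derivative is bounded. Optimizing over $f$,
we get $I^t(\phi)\geq C+F(\phi_0)$. For $\phi=\phi^f$ this shows that $f$ attains the supremum in
$\Lambda^*(\phi^f_0)$, so $\phi_0^f=M(f,\alpha')$ by \eqref{dual}.

Finally, let $\alpha\in S(\alpha')$ and $f=f_\alpha$. By \eqref{mfe}, $\phi^f$ starts at $\alpha$,
and for paths starting at $\alpha$ the right-hand side of \eqref{lower} is $C+\min F$. So exactly
one path from $\alpha$ has cost $C+\min F$, and the others cost more. Paths that start outside
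$S(\alpha')$ also cost more.
\end{proof}

\subsection{Link to the conditional probabilities}
\label{S2.3}

\begin{lemma}
\label{limitpoints}
{\rm\bf [Limit points]}
$K^u(\alpha')$ lies in the convex hull of $\{\Gamma_t(f_\alpha(u))\colon\alpha\in S(\alpha')\}$.
\end{lemma}

\begin{proof}
Let $\eta_n\to\alpha'$. Let $\E_n$ denote expectation over independent spins $\sigma(x)$,
$x\neq x_n$, with laws $p_t(\eta_n(x),\cdot)$. Put
$\nu_n:=N^{-1}\sum_{x\neq x_n}\sigma(x)\delta_{x/n}$ and $Y_n:=f_{\nu_n}(x_n/n)$. Inserting a spin
$k$ at $x_n$ adds $kY_n+\beta J(0)/(2N)$ to $N\cE(\nu_n)$. Summing over $k$ and using the symmetry
of $p_t$, we obtain
\begin{equation}
\gamma^{u,n}_t(\eta_n)=\frac{\E_n\big[e^{N\cE(\nu_n)}\cosh(Y_n)\,\Gamma_t(Y_n)\big]}
{\E_n\big[e^{N\cE(\nu_n)}\cosh(Y_n)\big]}.
\end{equation}
Here $Y_n$ is uniformly bounded and $Y_n-f_{\nu_n}(u)\to0$ uniformly. So, with
$Z_n(A):=\E_n[e^{N\cE(\nu_n)}1_A(\nu_n)]$, it suffices to show that $Z_n(A)/Z_n(\cM)\to0$ for every
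closed $A\subseteq\cM$ disjoint from $S(\alpha')$. Since $W_t$ is affine in $m$, we have, for every
$f\in C(\T^d)$,
\[
\Lambda_n(f):=\frac1N\log\E_n\big[e^{N\la f,\nu_n\ra}\big]
=\frac1N\sum_{x\neq x_n}W_t\big(f(x/n),\eta_n(x)\big)\to\Lambda(f).
\]

For the denominator, take $\alpha\in S(\alpha')$ and $f=f_\alpha$, and let $\tilde\E_n$ be $\E_n$
tilted by $e^{N\la f,\nu_n\ra}$. The tilted spins are independent with means
$M(f(x/n),\eta_n(x))$, and $M$ is affine in $m$. By Chebyshev's inequality, $\nu_n$ tends to
$M(f,\alpha')=\alpha$ in probability under the tilted law. Jensen's inequality and \eqref{mfe} give
\[
\frac1N\log Z_n(\cM)\geq\Lambda_n(f)+\tilde\E_n\big[\cE(\nu_n)-\la f,\nu_n\ra\big]\to-\min F.
\]

For the numerator, note that $F>\min F$ on $A$. So for each point of $A$ there are $f\in C(\T^d)$
and $\delta>0$ such that the point lies in the open set
$U:=\{\nu\colon\la f,\nu\ra-\Lambda(f)-\cE(\nu)>\min F+\delta\}$. By the definition of $U$,
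\[
\frac1N\log Z_n(U)\leq\Lambda_n(f)-\Lambda(f)-\min F-\delta\to-\min F-\delta.
\]
Finitely many such sets cover $A$, and the claim follows.
\end{proof}

\subsection{Optimal paths do not cross}
\label{S2.4}

\begin{lemma}
\label{nocross}
{\rm\bf [Comparison]}
Let $\beta,t>0$. Let $\alpha'_1\leq\alpha'_2$ be profiles, and let $\alpha_i\in S(\alpha'_i)$,
$i=1,2$. Then $f_{\alpha_1}<f_{\alpha_2}$ everywhere on $\T^d$, unless $\alpha'_1=\alpha'_2$ and
$\alpha_1\geq\alpha_2$.
\end{lemma}

\begin{proof}
Let $\phi^i$ be the optimal path from $\alpha_i$ to $\alpha'_i$. The paths $\phi^1\wedge\phi^2$ and
$\phi^1\vee\phi^2$ also end at $\alpha'_1$ and $\alpha'_2$. At a.e.\ $(s,u)$, passing to the new
pair at most permutes the two values together with their time derivatives (recall that
$\dot\phi^1=\dot\phi^2$ a.e.\ on $\{\phi^1=\phi^2\}$). So only the quadratic term in \eqref{cost}
is affected:
\begin{equation}
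I^t(\phi^1\wedge\phi^2)+I^t(\phi^1\vee\phi^2)
=I^t(\phi^1)+I^t(\phi^2)-\beta\big\la J*(\alpha_1-\alpha_2)^+,(\alpha_2-\alpha_1)^+\big\ra.
\end{equation}
As $J\geq0$, both new paths are optimal. In particular, $\alpha_1\vee\alpha_2\in S(\alpha'_2)$.

Write $\alpha_1\vee\alpha_2=\alpha_1+w$, with $w=(\alpha_2-\alpha_1)^+$. By \eqref{mfe},
\[
w=M(f_{\alpha_1}+\beta J*w,\alpha'_2)-M(f_{\alpha_1},\alpha'_1).
\]
Since $M$ is strictly increasing in both variables,
\begin{equation}
\label{touch}
J*w=0\quad\text{and}\quad\alpha'_1=\alpha'_2\qquad\text{a.e.\ on }\{w=0\}.
\end{equation}
The set $V:=\{J*w=0\}$ is closed, and $O:=\{J>0\}$ is open, symmetric and non-empty. If $u\in V$,
then $w=0$ a.e.\ on $u+O$, and so $u+O\subseteq V$ by \eqref{touch} and the continuity of $J*w$.
Repeating this step, we see that $V$ contains the neighborhood $u+O+O$ of $u$. Since the torus is
connected, $V=\emptyset$ or $V=\T^d$.

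If $V=\emptyset$, then $w>0$ a.e.\ by \eqref{touch}, so $w=\alpha_2-\alpha_1$ and
$f_{\alpha_2}-f_{\alpha_1}=\beta J*w>0$ everywhere. If $V=\T^d$, then $w=0$ a.e., so
$\alpha_1\geq\alpha_2$, and $\alpha'_1=\alpha'_2$ by \eqref{touch}.
\end{proof}

\subsection{Completion of the proof}
\label{S2.5}

\begin{proof}[Proof of Theorem \ref{main}]
Optimal paths exist by Lemma~\ref{paths}. A diagonal argument shows that
\begin{equation}
\label{closed}
\alpha'_j\to\alpha'\text{ weakly},\ \ \kappa_j\in K^u(\alpha'_j)
\quad\Longrightarrow\quad\text{every limit point of $(\kappa_j)$ lies in }K^u(\alpha').
\end{equation}
Indeed, choose $n_1<n_2<\cdots$ and $\eta_{n_j}$ such that the empirical density of $\eta_{n_j}$ is
within distance $1/j$ of $\alpha'_j$ in $\cM$ and
$|\gamma^{u,n_j}_t(\eta_{n_j})-\kappa_j|<1/j$. Take the remaining $\eta_n$ from any sequence that
tends to $\alpha'$.

\medskip\noindent
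(i) By Lemma~\ref{paths}, $S(\alpha')=\{\hat\phi_0\}$. Lemma~\ref{limitpoints} gives
\eqref{formula}, and \eqref{closed} gives the continuity.

\medskip\noindent
(ii) By Lemma~\ref{paths}, $S(\alpha')$ has two distinct elements $\alpha_-,\alpha_+$. This forces
$\beta,t>0$, since otherwise $M(f_\alpha,\alpha')$ in \eqref{mfe} does not depend on $\alpha$.
Choose the labels so that $\alpha_-\geq\alpha_+$ fails. By Lemma~\ref{nocross},
$f_{\alpha_-}<f_{\alpha_+}$ everywhere.

The profiles
\[
\alpha'_\eps:=(1-|\eps|)\,\alpha'+\eps,\qquad\eps\in(-1,1),
\]
increase with $\eps$ and satisfy $\|\alpha'_\eps-\alpha'\|_\infty\leq2|\eps|$. They are distinct,
because $\alpha'$ is not one of the constants $\pm1$. By Lemma~\ref{nocross}, the convex hulls of
the sets $\{f_\alpha(0)\colon\alpha\in S(\alpha'_\eps)\}$ are pairwise disjoint intervals, and have
positive length whenever $S(\alpha'_\eps)$ is not a singleton. Hence $\alpha'_\eps$ has a unique
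optimal path for all $\eps$ outside a countable set. For $\eps_-<0<\eps_+$ outside this set, part
(i) and Lemma~\ref{nocross} give
\[
\gamma^u_t(\alpha'_{\eps_-})<\Gamma_t\big(f_{\alpha_-}(u)\big)
<\Gamma_t\big(f_{\alpha_+}(u)\big)<\gamma^u_t(\alpha'_{\eps_+}),\qquad u\in\T^d.
\]
Letting $\eps_\pm\to0$ along sequences, we get \eqref{jump}. By \eqref{closed}, $K^u(\alpha')$ then
has at least two elements.
\end{proof}

\begin{proof}[Proof of Remark (2)]
The case $t=0$ is trivial, so let $t>0$. Since $|\partial_mW_t|\leq\theta$, replacing $\alpha'$ by
$\alpha'_j$ changes $F$ by at most $\theta\|\alpha'_j-\alpha'\|_\infty$. If this tends to $0$ and
$\alpha_j\in S(\alpha'_j)$, then by lower semi-continuity all weak limit points of $(\alpha_j)$ lie
in $S(\alpha')$. This gives continuity when $S(\alpha')$ is a singleton. Otherwise, two elements of
$S(\alpha')$ have different fields at some $u$, by \eqref{mfe}. They yield two kernels that differ
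at $\alpha'$ and at no other profile, and these cannot both be continuous at $\alpha'$.
\end{proof}

%%%%%%%%%%%%%%%%%% SECTION 3 %%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{sharp}}
\label{S3}

Let $J\equiv1$ and $\beta,t>0$. Then
$F(\nu)=\min_{y\in\R}[\Lambda^*(\nu)-\la y+\beta h,\nu\ra+y^2/(2\beta)]$, with the minimum attained
only at $y=\beta\la1,\nu\ra$. Minimizing over $\nu$ first and using \eqref{dual}, we see that
$\alpha\mapsto y=\beta\la1,\alpha\ra$ is a bijection from $S(\alpha')$ onto the set of global
minimizers of
\begin{equation}
G_{\alpha'}(y):=\frac{y^2}{2\beta}-\int_{\T^d}W_t\big(y+\beta h(u),\alpha'(u)\big)\,du.
\end{equation}
Under this bijection, $f_\alpha=y+\beta h$.

\begin{proof}[Proof of (i)]
The constant $+1$ can be approached only from below, which favors the lowest minimizer. We choose
$h$ so that the discretization error favors it as well.

\medskip\noindent
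{\bf 1.} \emph{Two optimal paths.}
Take $d=3$, $\beta=10$, any $t>0$, and
\[
\beta h(u)=b(u_1)-\theta,\qquad b(v):=c+v(1-v),\quad v\in[0,1],
\]
with $c\in[-\frac14,0]$. Then $h\in C(\T^3)$ and $|b|\leq\frac14$. Up to a constant, $G_{+1}$ equals
\[
G(y):=\frac{y^2}{20}-\int_0^1\log\cosh\big(y+b(v)\big)\,dv.
\]
For $y\geq0$ we have $G(y)\leq G(-y)$ when $c=0$, and $G(y)\geq G(-y)$ when $c=-\frac14$. By
continuity we can fix $c$ such that $\min_{y\geq0}G=\min_{y\leq0}G$. Since
$G(10)\leq5-\frac{39}4+\log2<-4$, while $G\geq-\frac{13}4$ on $[-3,3]$, there are global minimizers
on both sides of $[-3,3]$. Let $y_-<-3$ be the smallest one.

\medskip\noindent
{\bf 2.} \emph{The kernel exists at every $\alpha'\not\equiv+1$.}
By Lemma~\ref{nocross}, the global minimizers of $G_{\alpha'}$ lie in $(-\infty,y_-)$. On this
interval \eqref{M} gives $G''_{\alpha'}\geq\frac1{10}-\cosh^{-2}(\frac{11}4)>0$. So there is only
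one, and Theorem~\ref{main}(i) applies.

\medskip\noindent
{\bf 3.} \emph{The kernel exists at $\alpha'\equiv+1$.}
By Lemma~\ref{limitpoints}, every element of $K^u(+1)$ is at least $\Gamma_t(y_-+\beta h(u))$. We
prove the opposite bound. The Gaussian identity
$e^{N\beta m^2/2}\propto\int e^{Nym-Ny^2/(2\beta)}\,dy$ gives
$\gamma^{u,n}_t(\eta)=\int\Gamma_t(y+\beta h(x_n/n))\,q_\eta(y)\,dy$, with the probability density
\[
q_\eta(y)\propto e^{-Ny^2/(2\beta)}\cosh\big(y+\beta h(x_n/n)\big)
\prod_{x\neq x_n}\cosh\big(y+\beta h(x/n)+\theta\eta(x)\big).
\]
Write $+$ for the all-plus configuration. The ratio $q_\eta/q_+$ is non-increasing in $y$, so
$\gamma^{u,n}_t(\eta)\leq\gamma^{u,n}_t(+)$ for all $\eta$. By the Euler-Maclaurin formula,
uniformly in $y\in\R$,
\[
\sum_{i=0}^{n-1}\log\cosh\big(y+b(i/n)\big)
=n\int_0^1\log\cosh\big(y+b(v)\big)\,dv-\frac{\tanh(y+c)}{6n}+O(n^{-2}).
\]
Since $N=n^3$, it follows that
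\[
q_+(y)\propto\exp\big[-N\{G(y)-\min G\}-\tfrac n6\tanh(y+c)+O(1)\big].
\]
Fix $\delta>0$. The integral of the right-hand side over $[y_-+\delta,\infty)$ is at most a
constant times $e^{-\frac n6\tanh(y_-+c+\delta)}$. Its integral over $[y_--1/N,y_-]$ is at least a
positive constant times $N^{-1}e^{-\frac n6\tanh(y_-+c)}$. So the mass that $q_+$ gives to
$[y_-+\delta,\infty)$ tends to $0$, and
$\limsup_n\gamma^{u,n}_t(+)\leq\Gamma_t(y_-+\beta h(u))$.

Thus the kernel exists on all of $B$, for every $u$. By \eqref{closed} it is continuous.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $d=1$, choose $t$ such that $\theta=\frac14$, and put $\beta h(u)=\frac14\cos2\pi u$, with
$\beta$ to be fixed below. For $\alpha'_\eps(u):=-\eps\cos2\pi u$, $\eps\in[0,1]$, formula
\eqref{M} gives
\[
G'_{\alpha'_\eps}(y)=\frac y\beta-\int\tanh(y+a)\,P_\eps(da),
\]
where $P_\eps$ is the law of $a=\frac14(k+\cos2\pi u)$ when $(u,k)\in\T\times\{-1,+1\}$ has density
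$\frac12(1-\eps k\cos2\pi u)$. This law lives on $[-\frac12,\frac12]$. The map
$(u,k)\mapsto(u+\frac12,-k)$ shows that it is symmetric, so $G_{\alpha'_\eps}$ is even. The
function $\chi(\eps):=\int\cosh^{-2}(a)\,P_\eps(da)$ is strictly increasing, because raising $\eps$
shifts weight, for a.e.\ $u$, to the value of $k$ with the smaller $|a|$. Take $\beta:=1/\chi(0)$.

For $\eps>0$ we have $G''_{\alpha'_\eps}(0)=\chi(0)-\chi(\eps)<0$, so there are at least two global
minimizers. For $\eps=0$ we use that, when $y>0$ and $\cosh2a\leq2$,
\[
\frac{\tanh(y+a)+\tanh(y-a)}2=\frac{\sinh2y}{\cosh2y+\cosh2a}
<\frac{2y}{1+\cosh2a}=\frac y{\cosh^2a},
\]
as is seen by clearing denominators and comparing power series in $y$. Since $\cosh1<2$, this gives
$G'_{\alpha'_0}>0$ on $(0,\infty)$. So $0$ is the only global minimizer.
\end{proof}

%%%%%%%%%%%%%%%%%% REFERENCES %%%%%%%%%%%%%%%%%%%

\end{document}
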